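# Gumbel fluctuations and sharp almost sure asymptotics for the height of aggregation trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Build a tree by gluing, at step $n$, a segment of length $a_n$ at a uniform point. For $(a_n)$ regularly varying with index $\alpha>0$, Haas proved that the height satisfies $H_n\sim a_n\log n/\log\log n$ almost surely. Under the same hypothesis, we give an explicit centring, prove Gumbel fluctuations on the scale $a_n/\log\log n$, and find the exact almost sure upper and lower envelopes. We also extend the almost sure law of large numbers to index $\alpha=0$. This yields an exact boundedness criterion for slowly varying lengths.

## 1. Introduction

Let $a_1,a_2,\dots>0$ and $A_n=a_1+\dots+a_n$. The tree $T_1$ is a segment of length $a_1$, rooted at one end. We obtain $T_n$ by gluing one end of a segment of length $a_n$ at a uniform point of $T_{n-1}$. Let $h_i$ be the height of the free end, or *tip*, of segment $i$. The height of $T_n$ is $H_n=\max_{i\le n}h_i$. Throughout,
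$$L=\log n,\qquad \ell=\log\log n,\qquad p_j=\frac{a_j}{A_j},\qquad g(u)=\frac{e^u-1}{u}.$$

### Previous results

The main theorem of Haas [7, Theorem 1.2] gives, for $(a_n)$ regularly varying with index $\alpha>0$, the limit law of the height of a typical point and
$$H_n=(1+o(1))\,a_nL/\ell\quad\text{a.s.}\tag{1}$$
For $\alpha=0$ she determines $H_n$ only when $a_n\equiv1$. In that case, using Broutin and Devroye [5], she shows that $H_n/L\to c^*=e^\beta/(2\beta)$ in probability, where $\beta\approx1.594$ solves $e^\beta=2g(\beta)$.

Curien and Haas [6] showed that the limiting tree is compact when $\alpha<0$. Amini, Devroye, Griffiths and Olver [1] showed that for *non-increasing* lengths it is bounded if and only if $\sum a_n/n<\infty$. A criterion without monotonicity is stated as an open problem in [7].

The genealogy of the segments is a weighted recursive tree. Its height in the *graph* distance was found to first order by Sénizergues [12], and up to tight fluctuations by Pain and Sénizergues [10]. Those results do not determine the metric height $H_n$. To my knowledge, (1) is the best known result on $H_n$ for $\alpha>0$.

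### New results

Set
$$\kappa_j(\theta)=\log\big(1-p_j+p_jg(\theta a_j)\big),\qquad K_n=\sum_{j\le n}\kappa_j,$$
and, for large $n$,
$$b_n=\log\frac{n}{\alpha+1}-\frac12\log\frac{2\pi L}{\ell},\qquad m_n=\min_{\theta>0}\frac{b_n+K_n(\theta)}{\theta}.$$

**Theorem 1.** *Let $(a_n)$ be regularly varying with index $\alpha>0$.*

*(a) The point process $\sum_{i\le n}\delta_{\ell(h_i-m_n)/a_n}$ converges in law on $(-\infty,\infty]$ to a Poisson process with intensity $e^{-y}dy$. In particular,*
$$\mathbb P\Big(H_n\le m_n+\frac{y\,a_n}{\log\log n}\Big)\longrightarrow \exp(-e^{-y}),\qquad y\in\mathbb R.$$
*All moments of $\ell(H_n-m_n)/a_n$ converge, so $\operatorname{Var}H_n\sim\pi^2a_n^2/(6\ell^2)$. Moreover, $\ell(\operatorname{diam}T_n-2m_n)/a_n$ converges in law to the sum of the two largest points of the Poisson process.*

*(b) Almost surely,*
$$\limsup_{n\to\infty}\frac{H_n-m_n}{a_n}=2,\qquad 
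\liminf_{n\to\infty}\frac{\log\log n}{\log\log\log n}\cdot\frac{H_n-m_n}{a_n}=-1.$$

Thus the almost sure error $o(a_nL/\ell)$ in (1) becomes $O(a_n)$, with the exact constant.

**Corollary 2.** *Let $a_n=n^\alpha$ with $\alpha>0$, and let $\phi(\lambda)=(\alpha+1)\int_0^1(g(\lambda s^\alpha)-1)\,ds/s$. Then Theorem 1 holds with $m_n$ replaced by $n^\alpha\min_{\lambda>0}(b_n+\phi(\lambda))/\lambda$. Almost surely,*
$$H_n=\frac{n^\alpha\log n}{\log\log n+\log\log\log n-1-\log(1+1/\alpha)+o(1)}.$$

To cover $\alpha=0$, define the non-decreasing sequence
$$M_n=\min_{0<\tau_1\le\dots\le\tau_n}\ \sum_{j=1}^n\frac{g(\tau_ja_j)}{j\,\tau_j}.$$

**Theorem 3.** *Let $(a_n)$ be regularly varying with index $\alpha\ge0$. If $M_n\to\infty$, then $H_n/M_n\to1$ a.s. Otherwise $\sup_nH_n<\infty$ a.s.*

Section 8 evaluates $M_n$ in examples. It also shows that the criterion of [1] can fail for non-monotone slowly varying lengths.

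**Method.** The one-tip estimates use exponential tilting in the manner of Bahadur and Rao [2]. The main new observation is that a high tip has ancestors born in very quick succession, and such ancestral lines rarely meet. This follows from a count that does not involve heights (Lemma 7).

The variational problem in Theorem 3 is analogous to the one for time-inhomogeneous branching random walks [9]. Its lower bound uses the truncated second moment method of that theory, which was applied to weighted recursive trees in [10].

## 2. Tools

Positive constants $c,C$ may depend on the sequence $(a_j)$ and on a fixed $\varepsilon$, but not on $n$. Estimates are for large $n$.

**Regular variation** [4, §§1.5, 1.9]. We have $jp_j\to\alpha+1$. Also $a_j/a_n-(j/n)^\alpha\to0$ uniformly for $n/2\le j\le2n$, and uniformly for all $j\le 2n$ if $\alpha>0$. If $\alpha=0$, then $a_n=n^{o(1)}$. If $\alpha>0$, then
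$$a_j\le Ca_n(j/n)^{\alpha/2}\quad(j\le n),\qquad\text{hence}\qquad\sum_{j\le n}p_ja_j\le Ca_n.\tag{2}$$

**Independent inputs.** For $i\ge2$, let $Y_i=(\rho_i,V_i)$ record the parent segment of $i$ and the relative position of the gluing point on it. The $Y_i$ are independent, and $\mathbb P(\rho_i=j)=a_j/A_{i-1}$ for $j<i$.

**Marked points.** Let $X_j(x)$ be the length of the part of the path from the root to $x$ that lies in segment $j$. Put
$$P_j=(1-p_j)\delta_0+p_j\,\mathrm{Unif}[0,a_j].$$
The following facts come from [6] and [7, Lemma 3.1]. Both follow by induction, on projecting to $T_{n-1}$.

* **(S1)** If $x$ is uniform in $T_n$, then $(X_j(x))_{j\le n}$ has law $\bigotimes_jP_j$. So for tip $i$ we have $h_i=a_i+\sum_{j<i}X_j$ with independent $X_j\sim P_j$. The ancestors of $i$ are the $j<i$ with $X_j>0$.
* **(S2)** If $x,x'$ are independent and uniform given $T_n$, then $(X_j(x),X_j(x'))_{j\le n}$ has law $\sum_{s\le n}\nu_s$, where each $\nu_s$ is a product measure. For $j<s$, its $j$-th factor is $P_j$ placed on the diagonal. For $j=s$, it is $P_s\otimes P_s$ restricted to $(0,\infty)^2$. For $j>s$, it is $P_j\otimes P_j$ restricted to the complement of $(0,\infty)^2$.

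The tilted law $P_j^\theta(dx)=e^{\theta x-\kappa_j(\theta)}P_j(dx)$ has mean $\kappa_j'(\theta)$ and variance $\kappa_j''(\theta)$. It gives mass $q_j=p_jg(\theta a_j)e^{-\kappa_j(\theta)}$ to $(0,\infty)$. Clearly,
$$q_j\le p_je^{\theta a_j},\qquad\kappa_j'\le a_jq_j,\qquad\kappa_j\le\theta\kappa_j',\qquad\kappa_j''\le a_j\kappa_j'.\tag{3}$$

**Poisson approximation.** Let $S=\sum_\pi\xi_\pi$ be a finite sum of indicators, where each $\pi$ is a set of labels and $\xi_\pi$ is a function of $(Y_j)_{j\in\pi}$. Put
$$\mu=\mathbb ES,\qquad 
\Delta=\sum_{\substack{\{\pi,\pi'\}:\ \pi\ne\pi'\\ \pi\cap\pi'\ne\emptyset}}\mathbb E\xi_\pi\xi_{\pi'},\qquad 
\delta=\max_\pi\sum_{\pi':\,\pi'\cap\pi\ne\emptyset}\mathbb E\xi_{\pi'}.$$
For $\mu>0$, the Chen–Stein bound [3, Theorem 1.A] and Janson's form of Suen's inequality [8] give, respectively,
$$d_{TV}(S,\mathrm{Poisson}(\mu))\le\delta+2\Delta/\mu,\qquad 
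\mathbb P(S=0)\le\exp(-\mu+\Delta e^{2\delta}).\tag{4}$$

**Bernstein's inequality.** If the $\zeta_j$ are independent and centred, with $|\zeta_j|\le b$ and total variance at most $v$, then
$$\mathbb P\Big(\max_i\sum_{j\le i}\zeta_j\ge t\Big)\le \exp\Big(-\frac{t^2}{2v+2bt}\Big).$$

## 3. The height of one tip

In Sections 3–6 we assume $\alpha>0$.

**Lemma 4.** *Let $\theta\sim\lambda\ell/a_n$ with $\lambda>0$ fixed. Uniformly for $n/2\le j\le2n$,*
$$\kappa_j\sim\kappa_j'/a_j\sim\kappa_j''/a_j^2\sim q_j=n^{-1}L^{\lambda(j/n)^\alpha+o(1)}.$$
*Moreover,*
$$K_n\sim K_n'/a_n\sim K_n''/a_n^2\sim\sum_{n/2\le j\le n}q_j=L^{\lambda+o(1)}.$$

*Proof.* In this range of $j$ we have $g(\theta a_j)=L^{\lambda(j/n)^\alpha+o(1)}\to\infty$ and $p_jg(\theta a_j)\to0$. Hence $\kappa_j\sim q_j\sim p_jg(\theta a_j)$. Under $P_j^\theta$, given $X_j>0$, the variable $a_j-X_j$ is a truncated exponential with mean at most $1/\theta=o(a_j)$. This proves the first assertion.

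Fix $s\in(1/2,1)$. By (2) and (3), the indices $j\le sn$ contribute at most $L^{\lambda s^\alpha+o(1)}$ to each of the four sums. The other indices contribute $L^{\lambda+o(1)}$ and satisfy $s^\alpha-o(1)\le a_j/a_n\le1+o(1)$. Let $s\uparrow1$. ∎

The function $\theta K_n'(\theta)-K_n(\theta)$ is strictly increasing, and it equals $L^{\lambda+o(1)}$ at $\theta=\lambda\ell/a_n$. So it takes the value $b_n\sim L$ at a unique point $\theta_n$, which is the minimiser defining $m_n$. With $\sigma^2=K_n''(\theta_n)$, Lemma 4 gives
$$\theta_n\sim\ell/a_n,\qquad m_n=K_n'(\theta_n)\sim a_nL/\ell,\qquad\sigma^2\sim a_n^2L/\ell.\tag{5}$$
Since $b_n$ and $K_n$ increase with $n$ for large $n$, so does $m_n$.

Write $\theta=\theta_n$. When considering tip $i$, let $Q$ be the law under which the $X_j$, $j<i$, are independent with laws $P_j^\theta$. Put
$$I_n=\{i:n-nL^{-3/4}<i\le n\},\qquad y_i=\theta(h_i-m_n),\qquad w_i=\frac{\mathbb Ee^{y_i}}{\theta\sigma\sqrt{2\pi}}.$$
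For any event $\mathcal A$ determined by $(X_j)_{j<i}$,
$$\mathbb P(\mathcal A,\ y_i>y)=w_ie^{-y}\,\theta\sigma\sqrt{2\pi}\ \mathbb E_Q\big[e^{-(y_i-y)};\mathcal A,\ y_i>y\big]\le Lw_ie^{-y}Q(\mathcal A).\tag{6}$$

**Lemma 5.** *We have*
$$w_n=n^{-1}L^{1+o(1)},\qquad\sum_{i\in I_n}w_i\to1,\qquad\sum_{i\le n,\ i\notin I_n}w_i\le e^{-L^{1/5}}.\tag{7}$$
*Uniformly in $i\in I_n$ and $y\in\mathbb R$,*
$$\mathbb P(y_i>y)=w_ie^{-y}\big(e^{-y^2/(2\theta^2\sigma^2)}+o(1)\big).\tag{8}$$

*Proof.* We have $\theta m_n=b_n+K_n$ and, by (5), $e^{b_n}\sigma\sqrt{2\pi}\sim A_n$. So, uniformly in $i\le n$,
$$w_i\sim\frac{e^{\theta a_i+K_{i-1}}}{\theta A_ne^{K_n}}.$$
This gives the estimate of $w_n$. It also gives the last bound in (7), since $\sum_{j\in I_n}\kappa_j=L^{1/4+o(1)}$. For the middle claim, sum over $i\in I_n$ the telescoping identity
$$(1-e^{-\theta a_i})\,e^{\theta a_i+K_{i-1}}=\theta A_ie^{K_i}-\theta A_{i-1}e^{K_{i-1}}.$$

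For (8), let $\varphi(t)=\mathbb E_Qe^{\mathbf it(h_i-m_n)}$. Fourier inversion, justified by the bounds below, gives
$$\mathbb E_Q\big[e^{-(y_i-y)};y_i>y\big]=\frac1{2\pi}\int_{\mathbb R}\frac{\varphi(t)e^{-\mathbf ity/\theta}}{\theta+\mathbf it}\,dt.\tag{9}$$

*The range $|t|\le1/a_n$.* By Lemma 4, under $Q$ the variable $h_i$ has mean $m_n+O(a_nL^{1/3})=m_n+o(\sigma)$ and variance $(1+o(1))\sigma^2$. Its summands lie in $[0,2a_n]$, and $a_n=o(\sigma)$. Lindeberg's theorem gives $\varphi(s/\sigma)\to e^{-s^2/2}$ along any choice of $i\in I_n$.

Apply $\cos u\le1-u^2/4$, valid for $|u|\le2$, to the symmetrised summands. This gives $|\varphi(t)|\le e^{-\sigma^2t^2/5}$. Now substitute $t=s/\sigma$, and use $\theta\sigma\to\infty$ and dominated convergence. Uniformly in $i$ and $y$, this range contributes to (9) the amount
$$\frac{e^{-y^2/(2\theta^2\sigma^2)}+o(1)}{\theta\sigma\sqrt{2\pi}}.$$

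*The range $|t|>1/a_n$.* Direct integration gives
$$\big|\mathbb E_Q[e^{\mathbf itX_j}\mid X_j>0]\big|\le\frac{e^{\theta a_j}+1}{e^{\theta a_j}-1}\cdot\frac{\theta}{\sqrt{\theta^2+t^2}}.$$
For $n/2\le j<i$ this is at most $1-1/(3\ell^2)$, and the corresponding $q_j$ sum to $(1+o(1))L/\ell$. For $j=1$ it is at most $C/|t|$, and $q_1=1$. Hence
$$|\varphi(t)|\le e^{-\sqrt L}\min(1,C/|t|).$$
As $\log a_n=O(L)$, this range contributes $O(Le^{-\sqrt L})=o(1/(\theta\sigma))$. Now (8) follows from the equality in (6). ∎

## 4. Fast ancestral lines

Call an integer $k$ *admissible for $n$* if $\ell^2/2\le\log(n/k)\le2\ell^2$. All estimates in this section are uniform in admissible $k$. Put $\eta=(\log k)^{-1/2}\sim L^{-1/2}$.

For $i>k$, the *chain* of $i$ is the sequence $i=i_0>i_1>\dots>i_R$ formed by $i$ and its ancestors larger than $k$. A decreasing sequence $(i_0,\dots,i_R)$ is *fast* if
$$R\le(\log k)^2\qquad\text{and}\qquad\log(i_0/i_r)\le r\eta\quad\text{for all }r\le R.$$
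We call $i$ fast if its chain is fast. Let
$$h_i'=a_i+\sum_{k<j<i}X_j$$
be the distance from tip $i$ to $T_k$. These notions depend on $k$ but not on $n$. Finally, put $y_i'=\theta(h_i'-m_n)\le y_i$.

**Lemma 6.** *Uniformly in $i\in I_n$,*
$$Q\big(i\text{ is not fast, or }y_i-y_i'>1/L\big)\le e^{-c\ell^2}.$$

*Proof.* By (2), $\theta a_j\le1$ for $j\le k$. So (2) and (3) give
$$\mathbb E_Q(y_i-y_i')=\theta K_k'(\theta)\le C\theta a_k\le C\ell e^{-\alpha\ell^2/4}.$$
Markov's inequality then handles the event $y_i-y_i'>1/L$.

Next, $\mathbb E_QR\le\sum_{k<j\le n}p_je^{\theta a_j}\le L^{1+o(1)}$. By Bernstein's inequality, $Q(R>(\log k)^2)\le e^{-L}$.

Let $N_r$ be the number of ancestors of $i$ in $[ie^{-r\eta},i)$. If $\log(i_0/i_r)>r\eta$ for some $1\le r\le R$, then $N_r<r$ and $r\eta\le2\ell^2$.

Fix $r\ge1$ with $r\eta\le2\ell^2$. The subinterval $[ie^{-r\eta/\ell^3},i)$ contains $(1+o(1))nr\eta/\ell^3$ integers, all asymptotic to $n$. Lemma 4 therefore gives $\mathbb E_QN_r\ge rL^{1/2+o(1)}$, uniformly in $r$. By Bernstein's inequality, $Q(N_r<r)\le e^{-rL^{1/3}}$. Sum over $r$. ∎

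Lemma 6 has two consequences. First, apply (8) at $y$ and at $y+1/L$, and use (6) to discard the exceptional event. Uniformly for $i\in I_n$ and $|y|\le3\ell$, we get
$$\mathbb P(i\text{ is fast},\ y_i'>y)=(1+o(1))\,w_ie^{-y}.\tag{10}$$

Second, let $\mathcal E_n$ be the event that every $i\le n$ with $y_i>-\ell$ lies in $I_n$, is fast, and satisfies $y_i-y_i'\le1/L$. A union bound using (6) and (7) gives
$$\mathbb P(\mathcal E_n^c)\le e^{-c\ell^2}.\tag{11}$$

**Lemma 7.** *Let $B_i\subset(m_i-2a_i,\infty)$, $n/2<i\le n$, be Borel sets. Let $S$ be the number of fast $i\in(n/2,n]$ with $h_i'\in B_i$, and let $\mu=\mathbb ES$. Then $S$ is a function of $(Y_j)_{k<j\le n}$ and, uniformly in the sets $B_i$,*
$$d_{TV}(S,\mathrm{Poisson}(\mu))\le CL^{-1/2},\qquad\mathbb P(S=0)\le e^{-\mu/2}.$$

*Proof.* Let $\pi=(i_0,\dots,i_R)$ range over the fast sequences in $(k,n]$ with $i_0>n/2$. Let $\xi_\pi$ indicate that $\pi$ is the chain of $i_0$ and that $h_{i_0}'\in B_{i_0}$. Then $\xi_\pi$ is a function of $(Y_j)_{j\in\pi}$, and $S=\sum\xi_\pi$. By (4), it suffices to prove $\Delta\le C\eta\mu$ and $\delta\le n^{-1/2}$.

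*Bound on $\Delta$.* Two distinct intersecting sequences $\pi,\pi'$ can both be chains only if they agree from their largest common label downwards. Write this label as $j=i_r=i_s'$. Name the two sequences so that $s\ge r$. Then $s\ge1$.

The labels $i_0',\dots,i_{s-1}'$ are not in $\pi$. By (2), segment $i$ has any prescribed parent with probability at most $C/i$. Therefore
$$\mathbb E\xi_\pi\xi_{\pi'}\le\mathbb E\xi_\pi\prod_{u<s}\frac C{i_u'}.$$
Given $\pi$ and $r$, these $s$ labels determine $\pi'$. Since $\pi'$ is fast, they lie in $(j,je^{s\eta}]$, and the sum of $1/i$ over this interval is at most $s\eta$. So the products sum to at most $(Cs\eta)^s/s!\le(Ce\eta)^s$. There are at most $s+1$ choices of $r$, whence
$$\Delta\le\mu\sum_{s\ge1}(s+1)(Ce\eta)^s=O(\eta\mu).$$

*Bound on $\delta$.* Let $n/2<i\le n$. Apply (6) and (7) with $i$ in place of $n$ and $y=-2\theta_ia_i$. The factor multiplying $Q(\mathcal A)$ in (6) is then $n^{-1}L^{4+o(1)}$. For $k<j<i$, (3) gives $q_j\le L^2/k$. Thus
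$$\mathbb P(h_i'\in B_i)\le\frac{L^5}n,\qquad\mathbb P(h_i'\in B_i,\ j\text{ is an ancestor of }i)\le\frac{L^7}{nk}.$$
It follows that $\sum_{\pi\ni j}\mathbb E\xi_\pi\le2L^7/k$ for every $j$. A fast sequence has at most $L^2+1$ labels and $k=n^{1-o(1)}$, so $\delta\le n^{-1/2}$. ∎

## 5. Proof of Theorem 1

Take $k=\lceil ne^{-\ell^2}\rceil$. For $B\subset(-\ell,\infty)$, let $S_n(B)$ count the fast $i\in I_n$ with $y_i'\in B$. Lemma 7 applies to $S_n(B)$, because $m_n-\ell/\theta\ge m_i-2a_i$ for $i\in I_n$. By (5), we may normalise by $\theta$ instead of $\ell/a_n$.

### Part (a)

Let $B$ be a fixed finite union of intervals that is bounded below. By (7) and (10), $\mathbb ES_n(B)\to\int_Be^{-y}dy$. By Lemma 7,
$$\mathbb P(S_n(B)=0)\to\exp\Big(-\int_Be^{-y}dy\Big).$$
Convergence of these means and void probabilities implies convergence to the Poisson process, by Kallenberg's criterion [11, Proposition 3.22]. So the points $y_i'$, for fast $i\in I_n$, have the stated limit. By (11), so do the points $y_i$, $i\le n$.

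For the moments, (6)–(8) give
$$\mathbb P(\theta(H_n-m_n)>y)\le Ce^{-y}\qquad\text{for all }y.$$
Lemma 7, (7) and (10) give
$$\mathbb P(\theta(H_n-m_n)\le-y)\le\mathbb P\big(S_n((-y,\infty))=0\big)\le\exp(-e^y/3),\qquad0\le y\le\ell.\tag{12}$$
For $y>\ell$ the left side is at most $e^{-L/3}$, and it vanishes when $y\ge\theta m_n\sim L$. So every power of $\theta(H_n-m_n)$ is uniformly integrable.

The diameter is at most the sum of the two largest $h_i$. For fixed $y$, the probability that two tips counted by $S_n((-y,\infty))$ have intersecting chains is at most $\Delta=o(1)$. Letting $y\to\infty$ and using (11), we see that the two highest tips $i,j$ have disjoint chains with probability tending to one. Their distance is then at least $h_i'+h_j'$, which is at least $h_i+h_j-2/(\theta L)$ with probability tending to one. This completes (a).

### Part (b)

We use the sparse sequence $n_r=\lceil\exp(r\log^3r)\rceil$, with cuts $k_r$ as above. Along it, $L=r^{1+o(1)}$ and $\ell\sim\log r$. Since $\log(n_r/n_{r-1})\sim\log^3r$, we have $k_r>n_{r-1}$ for large $r$. So the counts in Lemma 7 at different large $r$ are independent.

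*The limsup is at most 2.* Fix $u\in(2,3)$. By (7) and (8),
$$\mathbb P(h_n>m_n+ua_n)=n^{-1}L^{1-u+o(1)},$$
which is summable. So almost surely $h_i\le m_i+ua_i$ for all large $i$. Since $m_n$ eventually increases to infinity and $\max_{i\le n}a_i\sim a_n$, we get $H_n\le m_n+(u+o(1))a_n$.

*The limsup is at least 2.* Fix $u\in(1,2)$. At $n=n_r$, apply Lemma 7 with $B_i=(m_i+ua_i,\infty)$. The cut $k_r$ is admissible for every $i\in(n/2,n]$. So (7) and (10), with $i$ in place of $n$, give
$$\mu=L^{1-u+o(1)}=r^{1-u+o(1)}.$$
The probabilities $\mathbb P(S\ge1)\ge1-e^{-\mu/2}$ therefore have a divergent sum over $r$. By the second Borel–Cantelli lemma, $H_i\ge h_i'>m_i+ua_i$ for infinitely many $i$.

*The liminf is at most $-1$.* Fix $\varepsilon\in(0,1)$, and let $y=(1-\varepsilon)\log\ell$ at $n=n_r$. The count $S_n((-y,\infty))$ has mean $(1+o(1))\ell^{1-\varepsilon}$. By Lemma 7, it vanishes with probability at least
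$$\exp(-2\ell^{1-\varepsilon})-CL^{-1/2}=r^{-o(1)}.$$
So it vanishes for infinitely many $r$, almost surely. By (11), $\mathcal E_{n_r}$ holds for all large $r$. When both events occur, $\theta(H_n-m_n)\le-y+1/L$.

*The liminf is at least $-1$.* Now use the denser sequence $N_r=\lceil\exp(r^{1/3})\rceil$. By (12),
$$\mathbb P\big(\theta_n(H_n-m_n)\le-(1+\varepsilon)\log\ell\big)\le\exp(-\ell^{1+\varepsilon}/3).$$
This is summable along $n=N_r$, where $\ell\sim\frac13\log r$.

If $n=N_r\le n'\le N_{r+1}$, then $n'-n\le nL^{-2}$. Using $\theta_n$ as a trial value in the definition of $m_{n'}$, Lemma 4 gives
$$\theta_n(m_{n'}-m_n)\le b_{n'}-b_n+\sum_{n<j\le n'}\kappa_j(\theta_n)=o(1).$$
Since $H_{n'}\ge H_n$ and $\theta_{n'}\sim\theta_n$, the bound extends to all large $n'$. ∎

## 6. Proof of Corollary 2

We first show that $K_n(\lambda n^{-\alpha})=\phi(\lambda)+o(1)$ uniformly for $0<\lambda\le2\ell$. The indices $j\le\sqrt n$, and the corresponding part of the integral, contribute $O(\ell n^{-\alpha/2})$.

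For $j>\sqrt n$, use $p_j=(\alpha+1)/j+O(j^{-2})$ and $\log(1+z)=z+O(z^2)$, together with $g,g'\le L^2$ on $[0,2\ell]$. These give
$$\kappa_j(\lambda n^{-\alpha})=(\alpha+1)\int_{(j-1)/n}^{j/n}\frac{g(\lambda s^\alpha)-1}s\,ds+O(L^4/j^2).$$
The errors sum to $o(1)$.

Next, $\phi'(\lambda)=(1+1/\alpha)(e^\lambda-1-\lambda)/\lambda^2$, and $\phi\sim\phi'$ at infinity. The minimiser $\lambda$ of $(b_n+\phi(\lambda))/\lambda$ satisfies
$$b_n=\lambda\phi'(\lambda)-\phi(\lambda)=(\lambda-1+o(1))\,\phi'(\lambda).$$
Hence $(1+1/\alpha)e^\lambda/\lambda\sim L$, that is,
$$\lambda=\ell+\log\ell-\log(1+1/\alpha)+o(1).$$
Both $\lambda$ and $\theta_nn^\alpha$ are asymptotic to $\ell$. So the two minima differ by $o(1/\ell)$, and
$$n^{-\alpha}m_n=\phi'(\lambda)+o(1/\ell)=\frac{b_n}{\lambda-1+o(1)}.$$
Finally, $b_n=L+O(\ell)$, and $H_n=m_n+O(n^\alpha)$ a.s. by Theorem 1(b). ∎

## 7. Proof of Theorem 3

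Suppose first that $\alpha>0$. By (1), we need only show $M_n\sim a_nL/\ell$. Take all $\tau_j=\lambda\ell/a_n$ with $\lambda<1$, and use $g(u)\le1+ue^u$. This gives $M_n\le(1+o(1))a_nL/(\lambda\ell)$.

Conversely, fix $\lambda>1$ and $s<1$ with $\lambda s^\alpha>1$. If $\tau_{\lceil sn\rceil}\le\lambda\ell/a_n$, the terms $j\le sn$ sum to at least $(1+o(1))a_nL/(\lambda\ell)$. Otherwise the terms $j\ge sn$ sum to at least $a_nL^{\lambda s^\alpha+o(1)}$, which is larger still.

From now on $\alpha=0$. Write $M=M_n$ and $a^*=\max_{j\le n}a_j$.

### Step 1: the minimiser

Each term defining $M_n$ diverges as $\tau_j\to0$ or $\tau_j\to\infty$, so a minimiser $(\tau_j)$ exists. Call its maximal intervals of constancy *blocks*. Put $u_j=\tau_ja_j$ and
$$J(u)=1-g(u)+ug'(u)=1+e^u-2g(u).$$
The function $J$ is increasing, with $J(0)=0$, $J(\beta)=1$ and $J(u)\sim e^u$ at infinity.

We have $\frac d{dt}[t\,g(a/t)]=1-J(a/t)$. We may always increase $1/\tau_1,\dots,1/\tau_i$ by a common amount. If $i$ ends a block, we may also decrease them slightly. Optimality therefore gives
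$$\sum_{j\le i}\frac{J(u_j)}j\le\sum_{j\le i}\frac1j\quad(i\le n),\qquad\text{with equality at the ends of blocks.}\tag{13}$$
So $\sum(1-J(u_j))/j=0$ on each block. In particular, each block contains some $u_j\ge\beta$ and some $u_j\le\beta$. Applying this to the first block, and separately dividing each block identity by its value of $\tau$ and summing, we obtain
$$\tau_1\ge1/a^*,\qquad M=\sum_{j\le n}\frac{a_jg'(u_j)}j.\tag{14}$$

We claim that
$$e^{u_j}\le C\log^2(j+1)\qquad(j\le n).\tag{15}$$
For bounded $j$ this follows from (13). Suppose $j$ is large and $u_j>2\log\log j$. By slow variation, $J(u_i)\ge(\log j)^{3/2}$ for all $i\in[j/2,2j]$ in the block of $j$. That block also contains some $u_i\le\beta$, so it must contain all the integers of $[j/2,j]$ or of $[j,2j]$. Then (13) gives $c(\log j)^{3/2}\le1+\log(2j)$, a contradiction.

Since $g\ge1$, (15) yields, for large $j\le n$,
$$M\ge\frac{\log j}{\tau_j}\ge\frac{c\,a_j\log j}{\log\log j}.\tag{16}$$
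If $a^*$ is attained at some $j\le M$, then $a^*\le M^{o(1)}$ as $M\to\infty$. Otherwise (16) applies with $j>M$. In both cases, for large $M$,
$$M/a^*\ge(\log M)^{3/4}.\tag{17}$$

### Step 2: the upper bound

Write $|x|$ for the height of $x$, and define
$$F_j(\tau)=\frac1\tau\log\Big(1+\tau\int_{T_j}e^{\tau|x|}dx\Big).$$
Then $F_1\equiv a_1$. Moreover, $F_j\ge H_j$ and $F_j$ is non-increasing in $\tau$.

To see this, let $N(y)\ge1$ be the number of points of $T_j$ at height $y\le H_j$. For $h\le H_j$,
$$U_\tau(h):=1+\int_0^h\tau e^{\tau y}N(y)\,dy\ge e^{\tau h}.$$
For $r\ge1$ it follows that $(U_\tau^r)'\ge U_{r\tau}'$ almost everywhere, so $U_\tau^r\ge U_{r\tau}$. Take $h=H_j$.

For $j\ge2$ put $d_j=a_jg(u_j)/(A_{j-1}\tau_j)$. Averaging over the gluing point of segment $j$ gives
$$\mathbb E\big[e^{\tau_jF_j(\tau_j)}\mid T_{j-1}\big]\le e^{\tau_jF_{j-1}(\tau_j)}(1+\tau_jd_j)\le e^{\tau_j(F_{j-1}(\tau_{j-1})+d_j)}.$$
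Apply Jensen's inequality with exponent $\tau_1/\tau_j\le1$ and iterate. With $D=a_1+\sum_{j=2}^nd_j$, we obtain
$$\mathbb Ee^{\tau_1(H_n-D)}\le1.$$
Since $ja_j/A_{j-1}\to1$, this gives $\mathbb EH_n\le D\le a_1+CM_n$. This proves the theorem when $(M_n)$ is bounded.

Assume now that $M\to\infty$, and fix $\varepsilon\in(0,1/2)$. By (14), (15) and (17), each $d_j$ with fixed index is $O(a^*)=o(M)$. So $D\le(1+o(1))M$, and
$$\mathbb P(H_n>(1+2\varepsilon)M)\le e^{-\varepsilon M/a^*}\le e^{-\varepsilon(\log M)^{3/4}}.\tag{18}$$

### Step 3: the lower bound

In this step let $k=\lceil M\rceil$. By (15),
$$\sum_{j\le i}a_jg'(u_j)/j\le i^{o(1)}\qquad\text{as }i\to\infty,\text{ uniformly in }n\ge i.$$
Hence $k<n$, and the terms $j\le k$ contribute $o(M)$ to the sum in (14).

Define a new product law $Q=\bigotimes_{j\le n}Q_j$ by
$$Q_j=P_j\quad(j\le k),\qquad Q_j=\varepsilon P_j+(1-\varepsilon)P_j^{\tau_j}\quad(j>k).$$
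Put $f_j=dQ_j/dP_j$ and $Z_i=\prod_{j\le i}f_j(X_j)$. Consider the event
$$\mathcal G=\Big\{\sum_{j\le n}X_j\ge(1-2\varepsilon)M,\quad Z_i\le i^{1-\varepsilon/2}\text{ for all }i\le n\Big\}.$$
We claim that
$$Q(\mathcal G^c)\le2e^{-c(\log M)^{3/4}}.\tag{19}$$

For $j>k$, let $z_j=p_j(g(u_j)-1)\le Cj^{-1}\log^2j$. The mean of $P_j^{\tau_j}$ is $p_ja_jg'(u_j)/(1+z_j)$. So by (14), under $Q$ the sum $\sum X_j$ has mean $(1-\varepsilon+o(1))M$ and variance at most $a^*M$. Bernstein's inequality and (17) handle the first condition in $\mathcal G$.

For the second condition, convexity of relative entropy gives, for $j>k$,
$$\mathbb E_Q\log f_j\le(1-\varepsilon)\big(\tau_j\kappa_j'(\tau_j)-\kappa_j(\tau_j)\big)\le(1-\varepsilon)\big(p_jJ(u_j)+z_j^2\big).$$
By (13), $\mathbb E_Q\log Z_i\le(1-3\varepsilon/4)\log i$ for $k<i\le n$.

We also have $|\log f_j|\le u_j\le C\log\log j$, $|\log f_j(0)|\le z_j$, and
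$$\bar q_j:=Q(X_j>0)\le p_jg(u_j)\le C(1+J(u_j))/j.$$
Using (13) again, $\operatorname{Var}_Q\log Z_i\le C\log i\,(\log\log i)^2$. For $s\ge k$, Bernstein's inequality then gives
$$Q\big(Z_i>i^{1-\varepsilon/2}\text{ for some }s<i\le\min(s^2,n)\big)\le\exp\Big(-\frac{c\log s}{(\log\log s)^2}\Big).$$
Summing over $s=k,k^2,k^4,\dots$ proves (19).

Now let
$$W=\frac1{A_n}\int_{T_n}(Z_n\mathbf 1_{\mathcal G})\big(X_1(x),\dots,X_n(x)\big)\,dx.$$
By (S1), $\mathbb EW=Q(\mathcal G)$. We bound $\mathbb EW^2$ using (S2).

For $s\le k$, drop the indicators of $\mathcal G$ and the restrictions on the coordinates $j>k$. The contribution of $\nu_s$ is then at most $p_s^2\prod_{s<j\le k}(1-p_j^2)$. These bounds sum to $1$, because $p_1=1$.

For $s>k$, keep only the constraint on $Z_{s-1}$ and drop the restrictions on the coordinates $j>s$. The contribution of $\nu_s$ is at most
$$\bar q_s^{\,2}\,\mathbb E\big[Z_{s-1}^2;\ Z_{s-1}\le s^{1-\varepsilon/2}\big]\le\bar q_s^{\,2}s^{1-\varepsilon/2}\le Cs^{-1-\varepsilon/2}\log^4s,$$
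where the expectation is under $\bigotimes_jP_j$.

Thus $\mathbb EW^2\le1+k^{-\varepsilon/4}$. By the Cauchy–Schwarz inequality,
$$\mathbb P(H_n\ge(1-2\varepsilon)M)\ge\mathbb P(W>0)\ge\frac{Q(\mathcal G)^2}{1+k^{-\varepsilon/4}}\ge1-Ce^{-c(\log M)^{3/4}}.\tag{20}$$

### Step 4: almost sure convergence

For each $r$, take the first and the last $n$, if any, with $(1+\varepsilon)^r\le M_n<(1+\varepsilon)^{r+1}$. The error probabilities in (18) and (20) are summable along these indices. By Borel–Cantelli and the monotonicity of $H_n$ and $M_n$, almost surely
$$\frac{1-2\varepsilon}{1+\varepsilon}\le\frac{H_n}{M_n}\le(1+2\varepsilon)(1+\varepsilon)$$
for all large $n$. Let $\varepsilon\downarrow0$. ∎

## 8. Slowly varying examples

**Non-increasing lengths.** The choice $\tau_j=\beta/a_j$ is allowed and minimises every term, so $M_n=c^*\sum_{j\le n}a_j/j$. Whenever this sum diverges,
$$H_n\sim c^*\sum_{j\le n}\frac{a_j}j\quad\text{a.s.}$$
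This contains Haas's result for $a_n\equiv1$, with almost sure convergence.

**Non-decreasing lengths.** Here $u_j$ is non-decreasing, and it increases strictly from one block to the next. Each block contains values $u_j\le\beta$ and $u_j\ge\beta$, so there is only one block. Hence
$$M_n=\min_{\tau>0}\frac1\tau\sum_{j\le n}\frac{g(\tau a_j)}j.$$

For example, take $a_n=\exp((\log n)^\gamma)$ with $0<\gamma<1$. At $\tau=\lambda\ell/a_n$,
$$\sum_{j\le n}\frac{g(\tau a_j)-1}j=L^{1-\gamma+\lambda+o(1)}.$$
The upper bound uses $g(u)-1\le ue^u$ and $\sum_{j\le n}a_j/j=O(a_nL^{1-\gamma})$. The lower bound uses the indices with $\log(n/j)\le L^{1-\gamma}/\ell$, for which $a_j\sim a_n$. By convexity in $1/\tau$, the minimiser has $\lambda\to\gamma$. Therefore
$$H_n\sim\frac1\gamma\cdot\frac{a_n\log n}{\log\log n}\quad\text{a.s.}$$

**An unbounded tree with $\sum a_n/n<\infty$.** Let $a_n=\psi(\log(n+1))$, where
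$$\psi(t)=t^{-2}+\sum_{r\ge1}4^{-r}e^{-|t-8^r|/r}.$$
As $t\to\infty$, $\psi(t+s)/\psi(t)\to1$ locally uniformly in $s$. Also, $\psi$ is integrable at infinity. So $(a_n)$ is slowly varying and $\sum a_n/n<\infty$. However, (16) at $j=\lfloor e^{8^r}\rfloor$ gives $M_j\ge c2^r/r$. By Theorem 3, the tree is almost surely unbounded.
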